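\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\is}{\mathcal{I}}
\newcommand{\cois}{\mathcal{I}^{\mathsf{co}}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Mix}{\mathit{Mix}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\Root}{\mathit{Root}}
\newcommand{\ok}{\mathit{ok}}

\title{Induction and coinduction cannot be unmixed:\\ a strict hierarchy above coaxioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coaxioms interpret a recursive definition as a greatest fixed point below a least one. With the help of auxiliary judgements, they can express some definitions in which induction and coinduction are mutually recursive. We study how far such rewritings can go.

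We prove that, on finite structures, the alternation hierarchy of definitions by finitary rules is strict at every level. This holds even with auxiliary judgements of any arity, first-order side conditions and stratified negation. It also holds for fixed point logic without negation. Hence Immerman's collapse theorem for least fixed point logic fails at all levels in both settings.

For definitions that may use a structure of auxiliary values we obtain a dichotomy. Depending only on that structure, either the hierarchy of negation-free definitions remains strict, or coaxioms express all of it.
\end{abstract}

\section{Introduction}

A recursive definition given by rules has two classical readings. The inductive one accepts the well-founded derivations, and the coinductive one accepts all derivations. Many judgements need a mixture of the two. Consider a finite structure with two ternary relations, and the rules
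\[
\frac{\ok(y)\quad \ok(z)}{\ok(x)}\;R_1(x,y,z)
\qquad\qquad
\frac{\ok(y)\quad \ok(z)}{\ok(x)}\;R_2(x,y,z)
\]
We may think of $x$ as a process that forks into $y$ and $z$, either silently or with an output. To say that $x$ can run productively, we read the first rule inductively and the second coinductively: every infinite branch must use the second rule infinitely often. Further alternations are obtained by giving priorities to the rules.

Inference systems with \emph{coaxioms}~\cite{ADZ17,Dagnino19} offer a much simpler way to select an intermediate fixed point. One first performs an induction, and then a coinduction inside its result. Dagnino~\cite[Section~6.1]{Dagnino19} shows on an example that this can be enough for mutual recursion, provided that the definition is rewritten with a suitable auxiliary judgement. He asks which fixed points can be captured by finitely many meta-rules with coaxioms, and whether \emph{corules} capture more~\cite[Sections~7 and~9]{Dagnino19}.

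Behind these questions there is a general one: \emph{can auxiliary judgements replace alternation between induction and coinduction?} On finite data there is a good reason to expect that they can. By a theorem of Immerman~\cite{Immerman86}, every formula of least fixed point logic is equivalent, on finite structures, to a formula with a single induction of larger arity. The known hierarchy theorems do not contradict this, since they either bound the arity or use infinite structures.

We show that for definitions by rules the answer is negative, at every level.
\begin{enumerate}
\item For each number of alternations there is a definition by Horn rules with unary judgements whose alternation cannot be reduced, even on finite structures. This holds however many auxiliary judgements we add, of whatever arity, and even with first-order side conditions and stratified negation.
\item The same definitions cannot be simplified by rules with universally quantified premises, as long as the input is not negated. So the alternation hierarchy of negation-free fixed point logic is strict on finite structures.
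\item Both results survive if judgements may carry auxiliary values from a structure in which all inductions are bounded. With any other structure of values, coaxioms (with universal premises, in general) express every level.
\end{enumerate}
In particular, the judgement $\ok$ cannot be defined by finitary rules with coaxioms or corules over the given data alone. It can be so defined as soon as natural numbers are available.

The proof has two parts. For Horn rules we use a diagonal game, which builds an input out of the priorities met while evaluating a candidate definition. We then remove strata of negation one at a time. To do so, we hide the input behind premises whose truth the lowest stratum cannot determine.

Section~\ref{sect:spec} gives the definitions and states the main theorem. Sections~\ref{sect:diag} and~\ref{sect:neg} contain the two parts of its proof, and Section~\ref{sect:univ} completes it. Section~\ref{sect:coax} returns to coaxioms and corules. Earlier work is discussed in Section~\ref{sect:related}, and remaining questions in Section~\ref{sect:conclu}.

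\section{Inference systems given by meta-rules}\label{sect:spec}

An \emph{input} is a finite non-empty relational structure, whose elements are called \emph{items}. No order on the items is given. A \emph{query} selects a set of items in each input over some vocabulary.

We also fix a non-empty structure $\B$, finite or infinite, over a finite relational vocabulary. Its elements are called \emph{values}, and its operations are represented by their graphs. Formulas are first-order, with equality and with two sorts: the relations of the input apply to items, and those of $\B$ to values. \emph{Judgement symbols} may have arguments of both sorts.

\subsection{Specifications}

\begin{defi}
A \emph{specification} is a finite set of judgement symbols $X$, each with a \emph{body} $\varphi_X(\bar x)$. A body is a formula in negation normal form in which no judgement symbol is negated. The specification is
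\begin{enumerate}
\item \emph{finitary} if each body is a finite disjunction of \emph{meta-rules}
\[
\exists\bar y\,\bigl(\theta\wedge X_1(\bar z_1)\wedge\dots\wedge X_n(\bar z_n)\bigr),
\]
where the \emph{side condition} $\theta$ contains no judgement symbol of the specification;
\item \emph{Horn} if it is finitary, uses no values, and each side condition is a conjunction of atoms and equalities;
\item \emph{positive} if no relation of the input is negated in it.
\end{enumerate}
\end{defi}

A positive specification may use both quantifiers, inequalities, and negated relations of $\B$.

On a given input, a specification denotes an inference system in the sense of~\cite{Aczel77}. It has a rule with set of premises $\mathit{Pr}$ and conclusion $X(\bar a)$ whenever $\varphi_X(\bar a)$ holds with the judgement symbols interpreted by $\mathit{Pr}$. In the finitary case it is equivalent to use just the instances of the meta-rules, with one child for each premise in proof trees, and we shall do so.

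\subsection{Semantics}

An \emph{index} is a non-empty finite interval $I$ of natural numbers. A specification \emph{of index $I$} assigns a priority $\Omega(X)\in I$ to each symbol. A proof tree is \emph{valid} if, on each infinite branch, the greatest priority occurring infinitely often is even. A judgement \emph{holds} if it has a valid proof tree.

Thus the index $\{1\}$ gives induction and $\{0\}$ gives coinduction. In general we obtain nested least and greatest fixed points, with greater priorities outermost; see~\cite{Graedel07}. Judgements of a Horn specification are preserved by homomorphisms of inputs, since a homomorphism can be applied to a whole proof tree.

Equivalently, a judgement holds if Prover wins the usual \emph{evaluation game} against Refuter. The play passes from a judgement to its body. Prover resolves $\vee$ and $\exists$, and Refuter resolves $\wedge$ and $\forall$. A literal ends the play according to its truth value, and infinite plays are judged by their priorities. We shall use \emph{positional determinacy}: in a parity game, one of the players has a winning strategy that depends only on the current position~\cite{EJ91,Mostowski91}.

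Stratified negation is added in the standard way.

\begin{defi}
A \emph{program} of index $I$ consists of finitary specifications $S_1,\dots,S_s$ of index $I$, called \emph{strata}, and a quantifier-free \emph{output formula} with one free item variable. The side conditions of $S_i$ may use the relations defined by earlier strata, with or without negation. The output formula may use all of them, and determines the query defined by the program.
\end{defi}

We always assume that the side conditions of a program are quantifier-free. This is no restriction. After writing $\forall$ as $\neg\exists\neg$, an innermost subformula $\exists y\,\theta$ can be replaced by a new symbol. That symbol is defined in an additional stratum, by a meta-rule without premises and with any priority in $I$.

A positive specification defines a query through a designated unary symbol.

\subsection{The hierarchy theorem}

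Let $J$ be an index. Consider inputs with a unary relation $\Ax$ and a ternary relation $R_p$ for each $p\in J$. Such an input is itself a finite inference system. The items in $\Ax$ are its \emph{axioms}, and $R_p(x,y,z)$ is a rule of priority $p$, which we write $x\leftarrow_p y,z$.

The query $\Mix_J$ selects the items having a derivation in which, on each infinite branch, the greatest priority used infinitely often is even. It is defined by any of the symbols $D_q$ in the following Horn specification of index $J$, where $p,q\in J$ and $\Omega(D_q)=q$:
\[
\frac{}{D_q(x)}\;\Ax(x)
\qquad\qquad
\frac{D_p(y)\quad D_p(z)}{D_q(x)}\;R_p(x,y,z)
\]
The judgement $\ok$ is $\Mix_{[1,2]}$, where an axiom $x$ can be replaced by the rule $x\leftarrow_2x,x$.

To state the hypothesis on values, we define equivalences $\sim_n$ on $k$-tuples of values. We write $\bar b[c/i]$ for $\bar b$ with its $i$-th entry replaced by $c$. Let $\bar b\sim_0\bar b'$ mean that the two tuples satisfy the same atomic formulas. Let $\bar b\sim_{n+1}\bar b'$ mean that
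\begin{itemize}
\item $\bar b\circ\pi\sim_n\bar b'\circ\pi$ for every map $\pi$ from $\{1,\dots,k\}$ to itself, and
\item for all $i$ and $c$ there is $c'$ with $\bar b[c/i]\sim_n\bar b'[c'/i]$, and symmetrically.
\end{itemize}
Each $\sim_n$ has finitely many classes, and $\sim_{n+1}$ refines $\sim_n$.

\begin{defi}
The structure $\B$ is \emph{bounded} if for every $k$ there is $n$ such that ${\sim_n}={\sim_{n+1}}$ on $k$-tuples.
\end{defi}

A structure with finitely many automorphism orbits on $k$-tuples, for each $k$, is bounded. Examples are all finite structures, an infinite set of names, and $(\mathbb Q,<)$. The natural numbers with successor are not bounded.

\begin{thm}\label{thm:main}
Let $\B$ be bounded, let $I$ be an index, and let $J=\{p+1\mid p\in I\}$. Then $\Mix_J$ is defined on finite inputs
\begin{enumerate}
\item by no program of index $I$, and
\item by no positive specification of index $I$.
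\end{enumerate}
\end{thm}

Any index with fewer elements than $J$ can be moved into $I$ by an even shift, which does not affect validity. Hence $\Mix_J$ cannot be defined with fewer priorities, and the two indices of each length are incomparable.

In the next two sections we fix $I$ and $J$ as in the theorem, and no values are used. An arrow without subscript denotes a rule of priority $\min J$.

\section{A diagonal game for Horn rules}\label{sect:diag}

A \emph{rooted input} is an input for $\Mix_J$ with a further unary relation $\Root$. It is \emph{bad} if none of its roots is in $\Mix_J$. The aim of this section is the following theorem.

\begin{thm}\label{thm:gadget}
For every $k\ge1$ there are rooted inputs $W_1,W_2,\dots$, each having a single root, which is in $\Mix_J$, with the following property. Let $G$ be a nullary symbol of a Horn specification of index $I$ with at most $k$ variables in each meta-rule. Then, for all sufficiently large $N$, if $G$ holds in $W_N$, it also holds in some bad rooted input.
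\end{thm}

\subsection{A digression on tags}

A \emph{tagged construction} $E$ builds an input $E(M)$ from an input $M$. It has finitely many \emph{tags} $t$, each with a dimension $d_t\ge0$ and a quantifier-free formula $\delta_t$. The items of $E(M)$ are the pairs $(t,\bar a)$ where $\bar a\in M^{d_t}$ satisfies $\delta_t$. Each relation of $E(M)$ is given, for each tuple of tags, by a quantifier-free formula over $M$.

A tag of dimension $0$ contributes a \emph{fixed} item. We call $E$ \emph{simple} if all dimensions are at most $1$, all $\delta_t$ are true, and the defining formulas contain no negation.

\begin{lem}\label{lem:tags}
Every program evaluated in $E(M)$ translates into a program evaluated in $M$, with the same index and number of strata. The translation has symbols $X_{t_1\dots t_n}$ such that $X_{t_1\dots t_n}(\bar a_1,\dots,\bar a_n)$ holds in $M$ iff $X((t_1,\bar a_1),\dots,(t_n,\bar a_n))$ holds in $E(M)$, for all items $(t_i,\bar a_i)$.

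If $E$ is simple, Horn strata remain Horn and the number of variables per meta-rule does not grow.
\end{lem}
\begin{proof}
Make a copy of each meta-rule for each assignment of tags to its variables, replacing a variable with tag $t$ by $d_t$ variables. Add the conditions $\delta_t$, replace atoms by their definitions, and compare tags and components in equalities. Give $X_{t_1\dots t_n}$ the priority of $X$. Proof trees then correspond node by node. In the simple case, splitting disjunctions gives Horn meta-rules.
\end{proof}

We say that $E$ is \emph{faithful} if it has a tag $t$ of dimension $1$, with $\delta_t$ true, such that $a\in\Mix_J(M)$ iff $(t,a)\in\Mix_J(E(M))$. Translating a definition of $\Mix_J$ along a faithful construction gives again a definition of $\Mix_J$.

\subsection{The game}

We first work with rules that have many premises. Let $\Lambda=J\times\{1,\dots,2k\}$. A \emph{wide structure} is a finite structure with unary relations $\Ax$ and $\Root$ and a binary relation $F_\lambda$ for each $\lambda\in\Lambda$.

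In a derivation over a wide structure, each node $x$ is either an axiom leaf or has, for every $\lambda=(p,c)$, one child $y$ with $F_\lambda(x,y)$. The edge to that child has priority $p$. A vertex is \emph{good} if it has a derivation in which, on each infinite branch, the greatest priority occurring infinitely often is even.

Fix a Horn specification of index $I$ over wide structures, with at most $k$ variables per meta-rule, and a nullary symbol $G$. In the game below Prover derives $G$ while inventing the structure. Some of her elements receive a \emph{challenge} $\lambda$, and she may never answer it by an axiom.

\begin{defi}
A \emph{snapshot} is a wide structure $D$, whose domain is a possibly empty subset of $\{1,\dots,k\}$, together with the following data.
\begin{itemize}
\item Each element has a \emph{colour} in $\{0,\dots,2k\}$. Roots have colour $0$, and $F_{(p,c)}(x,y)$ implies that $y$ has colour $c$.
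\item Some elements are \emph{live}. A live element $x$ is not an axiom, and has a \emph{challenge} $(p(x),c(x))\in\Lambda$ and a \emph{memory} $m(x)\in I$. Distinct live elements have distinct $c(x)$.
\end{itemize}
A \emph{position} is a pair $g=(X(\bar a),D)$, where the entries of $\bar a$ form the domain of the snapshot $D$. Its priority is $\Omega(g)=\Omega(X)$.
\end{defi}

The initial position is $G$ with the empty snapshot. A round from $(X(\bar a),D)$ has three steps.
\begin{enumerate}
\item Prover chooses a meta-rule for $X$ and a structure $D'$, with domain and colours as in a snapshot, having $D$ as an induced coloured substructure. She also chooses an assignment of the variables of the meta-rule onto $D'$, which gives the conclusion $X(\bar a)$ and satisfies the side condition. The elements of $D'$ outside $D$ are \emph{born} in this round.

\item A newborn $y$ is a \emph{child} of a live element $x$ of $D$ if $F_{(p(x),c(x))}(x,y)$. Because of the colours, $y$ has at most one parent, and a root has none. Newborn roots and children become live, and Prover's move is legal only if none of them is an axiom.

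Each of them gets the memory $\min I$. A root gets $p(y)=\min J$, and a child of $x$ gets
\[
p(y)=m(x)+1 .
\]
Taking them in increasing order, we let $c(y)$ be the least number in $\{1,\dots,2k\}$ that is neither the colour of an element of $D'$ nor $c(z)$ for another live $z$. At most $2k-1$ numbers are excluded, so this is possible.

\item Refuter chooses a premise $Y(\bar b)$. The elements not occurring in $\bar b$ are discarded, and every remaining memory $m$ becomes $\max(m,\Omega(Y))$. This gives the next position.
\end{enumerate}
A player who cannot move loses. Prover wins an infinite play if the greatest priority occurring infinitely often is even. This is a finite parity game.

If the number of a discarded element is reused, we regard it as a different element. A \emph{lineage} in a play is a finite or infinite sequence $x_0,x_1,\dots$ of live elements, where $x_0$ is a root and each $x_{i+1}$ is a child of $x_i$.

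\begin{lem}\label{lem:lineage}
Consider a play $g_0,g_1,\dots$, where round $t$ starts at $g_t$.
\begin{enumerate}
\item If, at some point, $x$ is live with challenge $\lambda$ and $F_\lambda(x,y)$ holds, then $y$ was born as a child of $x$.
\item If the elements of a lineage are born in rounds $t_0<t_1<\cdots$, then
\[
p(x_{i+1})=1+\max\{\Omega(g_t)\mid t_i<t\le t_{i+1}\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the colour of $y$ is $c(x)$, and no element present at the birth of $x$ had this colour. So $y$ was born later, while $x$ was present. The relations between $x$ and $y$ have not changed since, so $y$ was a child of $x$. Point (2) follows from the way memories are updated.
\end{proof}

\subsection{The two outcomes}

We define a wide structure $U_N$ for each $N\ge1$. A \emph{state} $s$ has a counter in $\{0,\dots,N\}$ for each odd $q\in J$. It is \emph{exhausted} if some counter equals $N$. If $s$ is not exhausted, $s\cdot p$ is obtained by resetting the counters $q<p$ to zero and, if $p$ is odd, incrementing counter $p$.

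The vertices of $U_N$ are the pairs $(s,c)$, of state $s$ and colour $c\in\{1,\dots,2k\}$, and one more vertex, of state zero and colour $0$. The latter is the only root. The axioms are the vertices with exhausted state. Every other vertex, of state $s$, has exactly one $F_{(p,c)}$-successor, namely $(s\cdot p,c)$.

The root of $U_N$ is good. Indeed, if the greatest priority occurring infinitely often on an infinite path were odd, its counter would reach $N$.

\begin{lem}\label{lem:refuter}
Let $n$ be the number of positions. If Refuter wins the game, then $G$ does not hold in $U_N$ for any $N\ge n+2$.
\end{lem}
\begin{proof}
Let $\tau$ be a positional winning strategy, and consider a lineage in a finite play that follows $\tau$. We claim that no segment $p(x_i),\dots,p(x_j)$, with $i\ge1$, contains $n+1$ occurrences of an odd $q$ and nothing greater. Otherwise, by Lemma~\ref{lem:lineage}(2), a segment of the play contains $n+1$ positions of the even priority $q-1$ and none of greater priority. One of these positions occurs twice. Prover could repeat the resulting cycle forever, and so defeat $\tau$.

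Now suppose that $G$ has a valid proof tree in $U_N$. We construct a branch of this tree together with a play that follows $\tau$. The current snapshot is always, up to renaming, the coloured substructure of $U_N$ induced by the arguments of the current node. The rule instance used at that node gives Prover's move, and $\tau$ selects the next node.

We must check that the move is legal. A newborn live element is the last element $x_i$ of a lineage, and its state in $U_N$ is $0\cdot p(x_0)\cdots p(x_{i-1})$. By the claim, all counters of this state are at most $n+1<N$. So $x_i$ is not an axiom.

The branch either ends with a rule without premises or satisfies the parity condition. In both cases Prover defeats $\tau$, a contradiction.
\end{proof}

\begin{lem}\label{lem:prover}
If Prover wins the game, then $G$ holds in a wide structure none of whose roots is good.
\end{lem}
\begin{proof}
Let $\sigma$ be a positional winning strategy, and consider the plays that follow it. The \emph{kind} of a live element is the pair $(g,y)$, where $y$ is its number and $g$ is the position starting the round of its birth. The kind determines the challenge of the element, and whether it is a root. Write $\alpha\to\beta$ if, in some such play, an element of kind $\alpha$ has a child of kind $\beta$.

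The structure $V$ consists of these finitely many kinds and one more vertex $*$. Its only axiom is $*$, and its roots are the kinds of roots. The atom $F_\lambda(\alpha,\beta)$ is always true, with one exception: if $\alpha$ is a kind with challenge $\lambda$, it is true only when $\alpha\to\beta$.

Map live elements to their kinds and all other elements to $*$. This is a homomorphism from each structure $D'$ chosen by $\sigma$ into $V$. Indeed, roots are live, axioms are not, and the relations $F_\lambda$ are preserved by Lemma~\ref{lem:lineage}(1). Hence the tree of plays following $\sigma$ gives a valid proof tree for $G$ in $V$.

Take any derivation from a root $\alpha_0$ of $V$. Following the challenges we obtain an infinite branch $\alpha_0\to\alpha_1\to\cdots$, since no kind is an axiom. Write $\alpha_i=(h_i,y_i)$. For each $i$ there is a non-empty segment of a play from $h_i$ to $h_{i+1}$, at the beginning of which $y_i$ is born, and after which it has the child $y_{i+1}$.

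Since $\sigma$ is positional, we can concatenate a play reaching $h_0$ with all these segments. The result is an infinite play following $\sigma$, in which the $y_i$ form a lineage. The greatest priority occurring infinitely often in this play is even. By Lemma~\ref{lem:lineage}(2), the greatest priority occurring infinitely often among the challenges is its successor, which is odd. So $\alpha_0$ is not good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Enumerate $\Lambda$ as $\lambda_1,\dots,\lambda_L$, where $\lambda_i=(p_i,c_i)$. For a wide structure $M$, let $E(M)$ have items $x^1,\dots,x^{L+1}$ and $x_1,\dots,x_L$ for each vertex $x$. Its rules, for $1\le i\le L$, are
\[
x^i\leftarrow x_i,x^{i+1},
\qquad\qquad
x_i\leftarrow_{p_i}y^1,y^1\quad\text{if }F_{\lambda_i}(x,y).
\]
Every $x^{L+1}$ is an axiom, and $x^1$ is an axiom or a root when $x$ is. Then $x^1\in\Mix_J(E(M))$ iff $x$ is good.

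Put $W_N=E(U_N)$. The construction $E$ is simple. So Lemma~\ref{lem:tags} translates the given specification into a Horn specification over wide structures, with at most $k$ variables per meta-rule. If Refuter wins the game for it, $G$ fails in $W_N$ for all large $N$, by Lemma~\ref{lem:refuter}. If Prover wins, $G$ holds in the bad input $E(V)$, by Lemma~\ref{lem:prover}.
\end{proof}

\section{Taming negation}\label{sect:neg}

Suppose that some program of index $I$ defines $\Mix_J$. We show that its first stratum can be removed. We begin by making it Horn.

\begin{lem}\label{lem:horn}
If a program of index $I$ with $s\ge1$ strata defines $\Mix_J$, then so does a program of index $I$ with $s$ strata whose first stratum is Horn.
\end{lem}
\begin{proof}
Let the meta-rules of the first stratum have at most $k\ge1$ variables. A \emph{twin} of an item $x$ of $M$ is a pair $(x,i)$ with $1\le i\le3k$. The input $E(M)$ has three forms of items:
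\begin{itemize}
\item all twins;
\item an item $e=\langle p,\alpha,\beta,\gamma\rangle$ whenever $\alpha,\beta,\gamma$ are twins of items $x,y,z$ with $R_p(x,y,z)$, with the rules $\alpha\leftarrow e,e$ and $e\leftarrow_p\beta,\gamma$;
\item an axiom $e=\langle\alpha\rangle$ whenever $\alpha$ is a twin of an axiom, with the rule $\alpha\leftarrow e,e$.
\end{itemize}
This is a faithful tagged construction.

The \emph{shape} of a tuple in $E(M)$ records the form of each entry, including $p$, and which occurrences of twins in the tuple are equal. The shape determines all atomic formulas about the tuple, and hence all side conditions.

We define a Horn specification $H$ over $M$. For each symbol $X$ of the first stratum and each shape $\rho$ of its arguments, $H$ has a symbol $X_\rho$ of the same priority, with one argument for each occurrence of a twin in $\rho$.

For each original meta-rule, and each shape of the tuple of its variables that satisfies the side condition, $H$ has a meta-rule with one variable for each distinct twin. Its conclusion and premises are given by the restrictions of that shape. Its side condition consists of the atoms $R_p(x,y,z)$ and $\Ax(x)$ needed for the items of the second and third form to exist.

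Let $\bar a$ have shape $\rho$, and let $|\bar a|$ list the items of $M$ underlying its twins. We claim that $X(\bar a)$ holds in $E(M)$ iff $X_\rho(|\bar a|)$ holds in $M$. A proof tree for the former projects to one for the latter. Conversely, we lift a proof tree starting from its root. At each rule instance, the variables of the conclusion already have their twins. To each other variable we assign a twin of its item that is not yet used in this instance. This is possible because the instance involves at most $3k$ twins. We obtain a tuple of the prescribed shape, and so an instance of the original meta-rule. Both transformations preserve priorities.

The new program consists of $H$, followed by the translations along $E$ of the other strata and of the output formula. In these, each reference to the old first stratum is replaced by a quantifier-free case distinction on the shape, using the symbols $X_\rho$.
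\end{proof}

Call a symbol of the first stratum \emph{exported} if it occurs in a later stratum or in the output formula. The next lemma is the key step.

\begin{lem}\label{lem:arity}
Suppose that $\Mix_J$ is defined by a program of index $I$ whose first stratum is Horn and exports only symbols of arity at most $r$. Then it is defined by such a program, with the same number of strata, that exports only symbols of arity less than $r$.
\end{lem}
\begin{proof}
Let the meta-rules of the first stratum have at most $k\ge1$ variables. For a possibly empty finite structure $M$, let $M^\top$ be $M$ with one more element $\top$, where every atom $\Ax$ or $R_p$ involving $\top$ is true.

Given a rooted input $Z$, let $K(M,Z)$ consist of $Z$ and of two new items $x',x''$ for each $x\in M^\top$. The item $x''$ is an axiom when $x$ is. The new rules are
\[
x''\leftarrow_p y',z'\quad\text{if }R_p(x,y,z)\text{ in }M^\top,
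\qquad\qquad
x'\leftarrow x'',v\quad\text{for each root $v$ of }Z.
\]
So every use of an element of $M^\top$ requires a derivation of some root of $Z$.

\medskip\noindent\emph{Choosing the roots.}
A \emph{test} consists of a structure $T$ with at most $r$ elements and a judgement $X(\bar a)$, where $X$ is exported and all arguments have the form $x'$ or $x''$ with $x\in T$. The test \emph{passes on $Z$} if $X(\bar a)$ holds in $K(T,Z)$. Up to isomorphism there are finitely many tests.

For each test that passes on some bad rooted input, choose one such input. Let $Z_0$ be the disjoint union of these inputs and an isolated item. It is bad. By preservation under homomorphisms, every test that passes on some bad input passes on $Z_0$.

For a fixed test, the construction $Z\mapsto K(T,Z_0\sqcup Z)$ is simple. By Lemma~\ref{lem:tags}, ``the test passes on $Z_0\sqcup Z$'' is therefore defined on $Z$ by a nullary symbol of a Horn specification of index $I$, with at most $k$ variables per meta-rule. Choose $N$ so large that Theorem~\ref{thm:gadget} applies to all tests. If a test passes on $Z_0\sqcup W_N$, then it passes on $Z_0\sqcup V$ for some bad $V$. This union is bad as well. Hence
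\begin{equation}\label{eq:tests}
\text{every test that passes on $Z_0\sqcup W_N$ passes on $Z_0$.}
\end{equation}

\medskip\noindent\emph{Hiding the input.}
Let $u$ be the root of $W_N$. Define $E(M)$ to be $K(M,Z_0\sqcup W_N)$ without the single rule $\top'\leftarrow\top'',u$. The construction $E$ is simple.

It is also faithful. The only root in $\Mix_J$ is $u$, so $\top'$ occurs in no valid derivation. For $x\in M$, the additional premise of $x'$ can always be discharged by a valid derivation of $u$. Hence $x'\in\Mix_J(E(M))$ iff $x\in\Mix_J(M)$.

Consider an exported judgement $X(\bar a)$ in $E(M)$ whose arguments all have the form $x'$ or $x''$ with $x\in M$. Let $T$ be the substructure of $M$ induced by these elements $x$. There are homomorphisms
\[
K(T,Z_0)\longrightarrow E(M)\longrightarrow K(T,Z_0\sqcup W_N)
\]
that fix $\bar a$. The first is the inclusion. The second sends $x'$ to $\top'$ and $x''$ to $\top''$ for all $x\notin T$, and fixes everything else. By~\eqref{eq:tests}, $X(\bar a)$ holds in $E(M)$ iff it holds in $K(T,Z_0)$. Thus, for given tags, its truth depends only on the atoms and equalities satisfied in $M$ by the elements underlying $\bar a$. It is therefore expressed by a quantifier-free formula over $M$.

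\medskip\noindent\emph{The new program.}
Translate the program along $E$. The result defines $\Mix_J$, and its first stratum is Horn. Consider an exported symbol $X_{t_1\dots t_n}$ of the translation. If some $t_i$ is the tag of a fixed item, its arity is less than $n\le r$. Otherwise, which includes the case $n=0$, it is equivalent to a quantifier-free formula, as just shown. We substitute this formula for it in the later strata and in the output.
\end{proof}

\begin{prop}\label{prop:programs}
No program of index $I$ without values defines $\Mix_J$.
\end{prop}
\begin{proof}
Suppose otherwise, and take such a program with the least number $s$ of strata. We have $s\ge1$, because $\Mix_J$ is not quantifier-free definable: if the only rule is $x\leftarrow y,y$, with $y\ne x$, the answer for $x$ depends on whether $y$ is an axiom.

Apply Lemma~\ref{lem:horn}, and then Lemma~\ref{lem:arity} repeatedly, the last time with $r=0$. The first stratum now exports nothing and can be deleted. This contradicts the choice of $s$.
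\end{proof}

\section{Universal premises and auxiliary values}\label{sect:univ}

Two further reductions complete the proof of the hierarchy theorem.

\begin{prop}\label{prop:forall}
If a positive specification of index $I$ without values defines $\Mix_J$, then so does a finitary specification of index $I$ without values.
\end{prop}
\begin{proof}
Let each body use at most $k$ variables. Let $E(M)$ consist of $k$ copies of each item of $M$ and of $k$ isolated items. Copies are related whenever their originals are. This construction is faithful.

Restrict the evaluation game in $E(M)$ as follows. At a formula $\forall y\,\psi$, Refuter may only choose an isolated item or the item assigned to a free variable of that formula. We claim that this does not change the winner.

Suppose that Prover wins the restricted game. She plays the full game by imagining a play of the restricted one. She maintains an injection $f$ from the items assigned to the current free variables in the imagined play, such that the real assignment is the image of the imagined one under $f$. Moreover, $f$ sends each non-isolated item to a copy of the same original. Initially $f$ is the identity.
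\begin{itemize}
\item If Refuter chooses an item in the range of $f$, she imagines its preimage. If he chooses any other item, she imagines an unused isolated one.
\item If her strategy chooses an item in the domain of $f$, she plays its image. Otherwise she plays an unused item, which is a copy of the same original if the imagined item is not isolated.
\end{itemize}
At most $k-1$ items are in use at a quantifier, so these choices exist. The map $f$ preserves equalities, inequalities and true atoms of the input. Since no such atom is negated, Prover wins the real play. The converse is immediate, so the claim is proved.

In the restricted game, $\forall y\,\psi$ is a finite conjunction of instances of $\psi$, in which $y$ is replaced by a variable or by a fixed item. Translate the bodies along $E$ as in Lemma~\ref{lem:tags}, recording fixed items in the tags. The resulting bodies contain no universal quantifier. Distributing conjunctions over disjunctions and moving existential quantifiers outwards makes them finitary.
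\end{proof}

\begin{prop}\label{prop:values}
If $\B$ is bounded, every program and every positive specification defines the same query as one of the same kind and index without values.
\end{prop}
\begin{proof}
Let all value variables be among $v_1,\dots,v_k$. Adding dummy arguments, we may assume that each symbol has $k$ value arguments, which in its own definition are $v_1,\dots,v_k$. Let $\sim$ be the equivalence on $k$-tuples at which the sequence $\sim_n$ stabilizes.

It has finitely many classes. A class $t$ determines the truth of the literals about values, the class $t\circ\pi$ for each map $\pi$, and the set $t[i]$ of classes obtained by changing the $i$-th entry.

For each symbol $X$ and class $t$ introduce a symbol $X_t$, with the same priority and only the item arguments. Its body is $\varphi_X^t$, defined as follows. A literal about values is replaced by its truth value on $t$, and
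\[
(\exists v_i\,\psi)^t=\bigvee_{t'\in t[i]}\psi^{t'},\qquad
(\forall v_i\,\psi)^t=\bigwedge_{t'\in t[i]}\psi^{t'},\qquad
Y(\bar z,\bar v\circ\pi)^t=Y_{t\circ\pi}(\bar z).
\]
The translation commutes with all other constructs.

Replacing each tuple of values by its class matches the moves of the two evaluation games in both directions. So, stratum by stratum, $X(\bar a,\bar b)$ holds iff $X_t(\bar a)$ holds for the class $t$ of $\bar b$. The translation preserves positivity and, after distributing disjunctions, finitary form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:values} we may assume that no values are used. Then (1) is Proposition~\ref{prop:programs}, and (2) follows from it by Proposition~\ref{prop:forall}.
\end{proof}

We can restate the theorem in the terminology of finite model theory. A formula of least fixed point logic in negation normal form becomes a specification by introducing a symbol for each fixed point subformula, with its parameters as further arguments. The number of priorities then corresponds to its alternation depth~\cite{Graedel07}.

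\begin{cor}
On finite structures, and with no bound on arities, the alternation hierarchy is strict at every level for
\begin{enumerate}
\item Datalog with nested least and greatest fixed points and stratified negation;
\item least fixed point logic without negated input relations;
\item full least fixed point logic under Kleene's three-valued semantics, where atoms of the input may be undefined.
\end{enumerate}
\end{cor}
\begin{proof}
Points (1) and (2) are Theorem~\ref{thm:main}. For (3), a formula is true iff Prover wins the evaluation game in which she loses at undefined literals. Represent an ordinary input by making all its false atoms undefined. Negated input atoms are then never true, and the Horn definition of $\Mix_J$ is true exactly where it was before. So an equivalent formula of index $I$, with its negated input atoms replaced by falsity, would be a positive definition of $\Mix_J$ of index $I$.
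\end{proof}

\section{Back to coaxioms and corules}\label{sect:coax}

A \emph{specification with corules} gives each symbol $X$ a second body $\psi_X$ instead of a priority. It is finitary or positive if both families of bodies are. It is a \emph{specification with coaxioms} if the formulas $\psi_X$ contain no judgement symbols.

On an input, the two families denote inference systems $\is$ and $\cois$. Following~\cite{Dagnino19}, the interpretation $\Gen(\is,\cois)$ is the greatest subset of the inductive interpretation $\Ind(\is\cup\cois)$ that is consistent for $\is$. Here a set is consistent if each of its members is the conclusion of a rule with premises in the set.

If the rules are kept fixed, corules select more fixed points than coaxioms. Take the single meta-rule that derives $X(x)$ from $X(x)$, without values. Every set is consistent for it. So coaxioms select exactly the first-order definable sets, whereas corules can define graph reachability. With auxiliary judgements the difference disappears.

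Call a specification \emph{two-layered} if its symbols are divided into inductive ones, of priority $1$, and coinductive ones, of priority $0$, and the bodies of inductive symbols contain only inductive symbols. Changing priority $0$ to $2$ does not affect such a specification.

\begin{prop}\label{prop:layers}
Specifications with coaxioms, specifications with corules and two-layered specifications define the same queries. The translations preserve both finitary form and positivity.
\end{prop}
\begin{proof}
Coaxioms are a special case of corules. Given corules, add an inductive copy $X^\circ$ of each symbol, whose body is $\varphi_X\vee\psi_X$ with all symbols replaced by their copies. Make $X$ coinductive, with body $X^\circ(\bar x)\wedge\varphi_X$. The copies define $\Ind(\is\cup\cois)$, and the original symbols define its greatest consistent subset.

Given a two-layered specification, let $\psi_X$ be true for coinductive symbols and false for inductive ones. Then $\Ind(\is\cup\cois)$ consists of all coinductive judgements and of the inductive judgements that hold. The latter form a consistent set. So the greatest consistent subset is the intended interpretation.
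\end{proof}

The next theorem shows that the hypothesis on $\B$ in Theorem~\ref{thm:main}(2) is necessary. We use the stage comparison theorem~\cite[Theorem~2A.2]{Moschovakis74}: for any positive first-order induction on a structure, the relation ``$u$ enters at some stage, and $v$ enters later or never'' is itself defined by a positive first-order induction.

\begin{thm}\label{thm:collapse}
Let $\B$ be unbounded, and let $S$ be a specification of any index without values. Then the query defined by $S$ is defined by a specification with coaxioms over $\B$, which is positive if $S$ is.

If $S$ is finitary, so is the new specification when $\B$ is the natural numbers with zero and successor. The same holds when $\B$ is an algebra of finite, or of possibly infinite, terms with a constant and a non-constant constructor.
\end{thm}
\begin{proof}
We first find an inductively defined relation $\prec$ on tuples of values that has descending chains of every finite length, but no infinite one.

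Choose $k$ such that all the equivalences $\sim_n$ on $k$-tuples are distinct. Their complements are the finite stages of a positive first-order induction, obtained by negating the clauses that define them. The stage comparison relation of this induction is as required. For numbers or terms we use instead the finitary rules that derive $0\prec\mathit{succ}(0)$, and $\mathit{succ}(u)\prec\mathit{succ}(v)$ from $u\prec v$. In the case of terms, $0$ is a constant and $\mathit{succ}(u)=f(u,\dots,u)$.

Let $s$ and $s'$ range over families of such tuples, indexed by the odd priorities of $S$. Write $s\rhd_p s'$ if $s'_q=s_q$ for all odd $q>p$ and, in case $p$ is odd, $s'_p\prec s_p$. For each symbol $X$ of $S$ introduce a coinductive symbol $X'(\bar x,s)$. Its body is obtained from $\varphi_X$ by replacing each $Y(\bar z)$ with
\[
\exists s'\,\bigl(s\rhd_{\Omega(Y)}s'\wedge Y'(\bar z,s')\bigr).
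\]
Together with the definition of $\prec$, this is a two-layered specification. By Proposition~\ref{prop:layers}, it is enough to show that $X(\bar a)$ holds iff $X'(\bar a,s)$ holds for some $s$.

A winning strategy for $X'(\bar a,s)$ gives a strategy for $X(\bar a)$ by forgetting the new arguments. Suppose that the greatest priority occurring infinitely often in one of its plays is an odd $p$. Then, from some point on, the component $s_p$ only stays fixed or descends, and it descends infinitely often. This is impossible, so the strategy is winning.

Conversely, take a positional winning strategy for $X(\bar a)$, and let $n$ be the number of judgements of $S$ on the finite input. No play of this strategy meets an odd priority $n+1$ times without meeting a greater one, since Refuter could otherwise repeat a cycle. Fix a chain $u_0\prec\dots\prec u_n$. Prover starts with all components equal to $u_n$. At priority $p$ she resets the components below $p$ to $u_n$ and, if $p$ is odd, moves component $p$ one step down the chain. This is always possible, so she wins.
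\end{proof}

\begin{cor}\label{cor:dichotomy}
For every structure of values $\B$, exactly one of the following holds.
\begin{enumerate}
\item $\B$ is unbounded, and positive specifications with coaxioms define $\Mix_J$ for every $J$.
\item $\B$ is bounded, and neither $\Mix_{[1,2]}$ nor $\Mix_{[0,1]}$ is defined by a positive specification with corules, or by any finite sequence of finitary specifications with corules connected by stratified negation.
\end{enumerate}
\end{cor}
\begin{proof}
The first case is Theorem~\ref{thm:collapse}. In the second, Proposition~\ref{prop:layers} gives each specification with corules both the index $[0,1]$ and the index $[1,2]$. Theorem~\ref{thm:main} then excludes $\Mix_{[1,2]}$ and $\Mix_{[2,3]}$. The latter is $\Mix_{[0,1]}$ up to renaming.
\end{proof}

\section{Related work}\label{sect:related}

Coaxioms were introduced by Ancona, Dagnino and Zucca~\cite{ADZ17}, and their theory was developed in~\cite{Dagnino19}. They were later added to logic programming~\cite{DAZ20}, as an alternative to the stratification of inductive and coinductive predicates in~\cite{SBMG07}. Horn clauses with priorities are the Horn $\mu$-calculus of Charatonik et al.~\cite{CMNPW98}.

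Strictness of alternation was proved by Niwi\'nski~\cite{Niwinski86} for fixed point definitions of tree languages, by Lubarsky~\cite{Lubarsky93} for arithmetic, and by Bradfield~\cite{Bradfield98} for the modal $\mu$-calculus. The modal result also holds on finite structures, but it concerns unary judgements only. Lubarsky's result allows any arity, but depends on an infinite structure. We know of no earlier strictness theorem that covers both finite structures and unbounded arity.

The idea of feeding the evaluation of a definition back to it, with priorities shifted by one, comes from the diagonal arguments for these hierarchies, notably Arnold's~\cite{Arnold99}. The colours and lineages of Section~\ref{sect:diag} make it work for judgements with several arguments. The counters in $U_N$ and in Theorem~\ref{thm:collapse} are those of the reduction from parity to safety games~\cite{BJW02}. Related counters characterize the index of tree automata~\cite{CL08,IL25}.

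Dahlhaus~\cite{Dahlhaus87} and Kolaitis~\cite{Kolaitis91} separated stratified Datalog from least fixed point logic, and Gr\"adel and McColm~\cite{GM96} proved further hierarchies based on nested negation. Those results measure the alternation of first-order quantifiers. Our witnesses need none: on finite structures each $\Mix_J$ is definable in existential positive infinitary logic with three variables. So the pebble games for infinitary logic cannot separate our levels. Bodirsky and K\'ara~\cite{BK10} proved a Datalog lower bound for temporal constraints which is essentially our case $I=\{1\}$ for a single Horn stratum. Lemma~\ref{lem:horn} is in the spirit of the elimination of negated atoms by Feder and Vardi~\cite{FV03}.

The division of structures according to whether their inductions are bounded goes back to McColm~\cite{McColm90}. Theorem~\ref{thm:collapse} combines it with standard tools. Its role here is to show that our lower bound is sharp.

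\section{Conclusions}\label{sect:conclu}

We have shown that alternation between induction and coinduction is an intrinsic measure of definitions by rules, even on finite data. Auxiliary judgements do not reduce it, and neither does stratified negation. Immerman's theorem needs both negation and the mixing of the two quantifiers inside one recursion: if either is removed, every level of the hierarchy reappears.

For coaxioms this gives a precise answer to the question of expressive power on finite inputs. Up to auxiliary judgements they are equivalent to corules. They can replace mutual recursion between induction and coinduction in general exactly when the values allow them to count, and then they replace all of it.

\subsubsection*{Further work}
The dichotomy is complete for positive specifications. For finitary ones we have proved strictness for all bounded structures of values, but collapse only for numbers and terms, because stage comparison uses universal premises. The exact boundary in the finitary case remains open.

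The inputs produced by our proof are also very large, since the constructions of Section~\ref{sect:neg} are iterated. It would be interesting to know the size of the smallest input on which a given definition of too low an index must fail.

\begin{thebibliography}{99}\small

\bibitem{Aczel77} P.~Aczel. An introduction to inductive definitions. In \emph{Handbook of Mathematical Logic}. North-Holland, 1977.

\bibitem{ADZ17} D.~Ancona, F.~Dagnino, E.~Zucca. Generalizing inference systems by coaxioms. In \emph{ESOP}, 2017.

\bibitem{Arnold99} A.~Arnold. The $\mu$-calculus alternation-depth hierarchy is strict on binary trees. \emph{RAIRO Theor. Inform. Appl.} 33, 1999.

\bibitem{BJW02} J.~Bernet, D.~Janin, I.~Walukiewicz. Permissive strategies: from parity games to safety games. \emph{RAIRO Theor. Inform. Appl.} 36, 2002.

\bibitem{BK10} M.~Bodirsky, J.~K\'ara. A fast algorithm and Datalog inexpressibility for temporal reasoning. \emph{ACM Trans. Comput. Log.} 11(3), 2010.

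\bibitem{Bradfield98} J.~C. Bradfield. The modal mu-calculus alternation hierarchy is strict. \emph{Theoret. Comput. Sci.} 195, 1998.

\bibitem{CMNPW98} W.~Charatonik, D.~McAllester, D.~Niwi\'nski, A.~Podelski, I.~Walukiewicz. The Horn mu-calculus. In \emph{LICS}, 1998.

\bibitem{CL08} T.~Colcombet, C.~L\"oding. The non-deterministic Mostowski hierarchy and distance-parity automata. In \emph{ICALP}, 2008.

\bibitem{Dagnino19} F.~Dagnino. Coaxioms: flexible coinductive definitions by inference systems. \emph{Log. Methods Comput. Sci.} 15(1), 2019. arXiv:1808.02943.

\bibitem{DAZ20} F.~Dagnino, D.~Ancona, E.~Zucca. Flexible coinductive logic programming. \emph{Theory Pract. Log. Program.} 20, 2020. arXiv:2008.02140.

\bibitem{Dahlhaus87} E.~Dahlhaus. Skolem normal forms concerning the least fixpoint. In \emph{Computation Theory and Logic}, LNCS 270, 1987.

\bibitem{EJ91} E.~A. Emerson, C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

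\bibitem{FV03} T.~Feder, M.~Y. Vardi. Homomorphism closed vs.\ existential positive. In \emph{LICS}, 2003.

\bibitem{Graedel07} E.~Gr\"adel. Finite model theory and descriptive complexity. In \emph{Finite Model Theory and Its Applications}. Springer, 2007.

\bibitem{GM96} E.~Gr\"adel, G.~L. McColm. Hierarchies in transitive closure logic, stratified Datalog and infinitary logic. \emph{Ann. Pure Appl. Logic} 77, 1996.

\bibitem{IL25} O.~Idir, K.~Lehtinen. Using games and universal trees to characterise the nondeterministic index of tree languages. In \emph{ICALP}, 2025. arXiv:2504.16819.

\bibitem{Immerman86} N.~Immerman. Relational queries computable in polynomial time. \emph{Inform. and Control} 68, 1986.

\bibitem{Kolaitis91} P.~G. Kolaitis. The expressive power of stratified logic programs. \emph{Inform. and Comput.} 90, 1991.

\bibitem{Lubarsky93} R.~S. Lubarsky. $\mu$-definable sets of integers. \emph{J. Symbolic Logic} 58, 1993.

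\bibitem{McColm90} G.~L. McColm. When is arithmetic possible? \emph{Ann. Pure Appl. Logic} 50, 1990.

\bibitem{Moschovakis74} Y.~N. Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem{Mostowski91} A.~W. Mostowski. Games with forbidden positions. Technical Report 78, University of Gda\'nsk, 1991.

\bibitem{Niwinski86} D.~Niwi\'nski. On fixed-point clones. In \emph{ICALP}, 1986.

\bibitem{SBMG07} L.~Simon, A.~Bansal, A.~Mallya, G.~Gupta. Co-logic programming: extending logic programming with coinduction. In \emph{ICALP}, 2007.

\end{thebibliography}

\end{document}
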